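\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{mathtools}
\mathtoolsset{centercolon}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\renewcommand{\phi}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\title{On the complement of a union of\\ residue classes with large moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\renewcommand{\sectionautorefname}{Section}

\begin{abstract}\noindent
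Let $A\ne\varnothing$ be the complement in $\ZZ$ of $n$ residue classes with moduli at least $k$, where $2\le k\le n$, and put $r:=n-k+1$. Crittenden and Vanden Eynden conjectured in 1972 that $A$ meets every interval of $k2^r$ integers. We prove the density form of this conjecture for all $n$ and $k$: the density of $A$ is at least $1/(k2^r)$, and equality forces $A$ to be a residue class. We also show that $A$ meets every interval of $2^r\exp(O(\sqrt r\log^2n))$ integers. This gives the conjectured exponent whenever $r$ is large compared with $\log^4n$. The exact statement for intervals is obtained only in a special case and remains open in general.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two residue classes that cover four consecutive integers cover all integers. Confirming a conjecture of Erd\H{o}s, Crittenden and Vanden Eynden~\cite{CVE70} proved the same for $n$ classes and $2^n$ consecutive integers. Short algebraic proofs are due to Sun~\cite{Sun} and to Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST}. Recently Sambale~\cite{Sambale} used multilinear polynomials to show that $n$ cosets which do not cover a finite group $G$ miss at least $|G|/2^n$ elements.

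One expects much better bounds when no modulus is small. Let $C_i=a_i+d_i\ZZ$ with $d_i\ge k\ge2$ for $i=1,\ldots,n$, and put
\[
	A:=\ZZ\setminus(C_1\cup\ldots\cup C_n),\qquad r:=n-k+1.
\]
Let $N(n,k)$ be the least $N$ such that every nonempty $A$ of this form meets every interval of $N$ integers. The classes
\begin{equation}\label{eq:example}
	a+k\ZZ\quad(1\le a<k),\qquad 2^{j-1}k+2^jk\ZZ\quad(1\le j\le r)
\end{equation}
leave exactly $k2^r\ZZ$ uncovered, so $N(n,k)\ge k2^r$. Crittenden and Vanden Eynden~\cite{CVE72} conjectured that
\begin{equation}\label{eq:conj}
	N(n,k)=k2^{n-k+1}\qquad(n\ge k)
\end{equation}
(see also~\cite[E23]{Guy}). Their theorem is the case $k=2$, and Simpson settled $k=3$ (see~\cite{Guy,Simpson97}). He also showed in~\cite{Simpson97} that if~\eqref{eq:conj} fails for some $k$, then it fails for an $n$ below an explicit function of $k$. We do not know of a general upper bound in the literature that is better than $2^n$.

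Our first result says that~\eqref{eq:conj} is true on average: the mean distance between consecutive elements of $A$ is at most $k2^r$.

\begin{Thm}\label{thm:density}
Let $n\ge k-1$ and $A\ne\varnothing$. Then the density $\delta$ of $A$ satisfies
\[
	\delta\ge\frac1{k2^{n-k+1}}.
\]
Equality holds if and only if $A$ is a residue class modulo $k2^{n-k+1}$.
\end{Thm}

By~\eqref{eq:example} the bound is attained for all $n$ and $k$. For $k=2$ it is the cyclic case of Sambale's bound. It also shows that one needs at least $k-1+\log_2(|G|/k)$ cosets of index at least $k$ to cover all elements but one of a cyclic group $G$ of order at least $k$. Jamison~\cite{Jamison} obtained the same number for $G=\FF_2^m$ and cosets of index $k=2^c$.

For the largest gap in $A$ we obtain the conjectured exponential term.

\begin{Thm}\label{thm:gap}
There is an absolute constant $c$ such that
\[
	N(n,k)\le2^r\exp\bigl(c\sqrt r\log^2n\bigr)\qquad(2\le k\le n).
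\]
In particular, $\log_2N(n,k)=(1+o(1))(n-k)$ as $(n-k)/\log^4n\to\infty$.
\end{Thm}

This falls short of~\eqref{eq:conj}. For fixed $n-k$, for instance, it replaces the exponential bound in $k$ by a quasi-polynomial one, whereas a linear bound is conjectured.

Two sharp statements do follow from \autoref{thm:density}. A cover is \emph{irredundant} if each of its members contains an integer that lies in no other member.

\begin{Thm}\label{thm:sharp}
Let $n\ge k$.
\begin{enumerate}
\item[(i)] If $C_1,\ldots,C_n$ form an irredundant cover of $\ZZ$, then $d_i\le k2^{n-k}$ for all $i$. This is best possible for all $n$ and $k$.
\item[(ii)] Suppose that $A\ne\varnothing$ and that the complement of some of the $C_i$ is a single residue class with modulus at least $k$. Then $A$ meets every interval of $k2^{n-k+1}$ integers.
\end{enumerate}
\end{Thm}

For $k=2$, part~(i) is the known bound $2^{n-1}$ (see~\cite{Simpson85}, and~\cite{Sambale} for arbitrary groups).

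As in~\cite{Sambale}, we attach a linear factor to each coset and study the product under translations. The dimension count used there charges a factor $2$ for every class. We take roots of unity as labels, as in~\cite{Sun,BBMST}, and estimate the \emph{size} of the product. The new observation is that $k-1$ classes covering the neighbors of a point contribute at most $k$ instead of $2^{k-1}$ (\autoref{lem:size}). Lower bounds for the product come from norms of algebraic integers, as in Lettl and Sun~\cite{LettlSun}. \autoref{thm:gap} also uses Chebyshev polynomials in the manner of Linial and Nisan~\cite{LinialNisan}, an influence argument modeled on Nisan and Szegedy~\cite{NisanSzegedy}, and a reduction to prime power moduli as in~\cite{CVE70}.

In what follows $e(t):=e^{2\pi it}$, the number of classes $C_i$ containing $x$ is $m(x)$, and $\delta$ is the density of $A$. All implied constants are absolute.

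\section{A multilinear product}\label{sec:product}

In this section $n$ is arbitrary. Put
\[
	F(x):=\prod_{i=1}^n\bigl(e(x/d_i)-e(a_i/d_i)\bigr)\qquad(x\in\ZZ).
\]
Then $F(x)\ne0$ if and only if $x\in A$. We first record the dimension count of~\cite{Sambale} in triangular form. It gives the theorem of Crittenden and Vanden Eynden and needs no assumption on the moduli.

\begin{Lem}\label{lem:dim}
If $A\ne\varnothing$, then $A$ meets every interval of $2^n$ integers.
\end{Lem}

\begin{proof}
Since $A$ is periodic, it suffices to show that $z\in A$ and $z+1,\ldots,z+M\notin A$ imply $M<2^n$. For $0\le j\le M$ let
\[
	p_j:=\prod_{i=1}^n\bigl(X_i-e((a_i+j)/d_i)\bigr),\qquad
	\alpha_j:=\bigl(e((z+j)/d_1),\ldots,e((z+j)/d_n)\bigr).
\]
Then $|p_j(\alpha_l)|=|F(z+l-j)|$. This is nonzero for $l=j$ and zero for $l>j$. Thus $p_0,\ldots,p_M$ are linearly independent multilinear polynomials in $n$ variables, and $M+1\le2^n$.
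\end{proof}

Define $\psi\colon\ZZ\to[0,\infty)$ by $\psi(y):=-\log\sin(\pi|y|/k)$ for $0<|y|<k/2$ and $\psi(y):=0$ otherwise. The identity $\prod_{a=1}^{k-1}2\sin(\pi a/k)=k$ gives
\begin{equation}\label{eq:psi}
	\sum_{y\in\ZZ}\psi(y)=(k-1)\log2-\log k.
\end{equation}

\begin{Lem}\label{lem:size}
For every $z\in A$ we have
\[
	\log|F(z)|\le\log(k2^{n-k+1})+\sum_{y:\ z+y\in A}\psi(y).
\]
\end{Lem}

\begin{proof}
After a translation we may assume $z=0$. Since $d_i\ge k$, the class $C_i$ contains at most one $y$ with $|y|<k/2$. If it contains such a $y$, then $y\ne0$ and
\[
	|1-e(a_i/d_i)|=2\sin(\pi|y|/d_i)\le2\sin(\pi|y|/k)=2\exp(-\psi(y)).
\]
Hence in every case $\log|1-e(a_i/d_i)|\le\log2-\sum_{y\in C_i}\psi(y)$. Summing over $i$ we get
\[
	\log|F(0)|\le n\log2-\sum_{y\notin A}\psi(y),
\]
and the claim follows from~\eqref{eq:psi}.
\end{proof}

Let $Q$ be a common multiple of the $d_i$. For $u$ coprime to $Q$, the \emph{dilated} classes $ua_i+d_i\ZZ$ have the same moduli, and their complement is $uA+Q\ZZ$. So \autoref{lem:size} applies to them as well. We write $\Lambda$ for the von Mangoldt function.

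\begin{Lem}\label{lem:norm}
Suppose that $0\in A$, and let $q_i>1$ be the order of $e(a_i/d_i)$. Then
\[
	\sum_{i=1}^n\frac{\Lambda(q_i)}{\phi(q_i)}\le\log(k2^{n-k+1})+\frac{k^2Q}{\phi(Q)}\,\delta.
\]
\end{Lem}

\begin{proof}
We average \autoref{lem:size} for the dilated classes at $z=0$ over all units $u$ modulo $Q$. The cyclotomic polynomial $\Phi_q$ satisfies $\log\Phi_q(1)=\Lambda(q)$ for $q>1$. Thus the mean of $\log|1-e(ua_i/d_i)|$ is $\Lambda(q_i)/\phi(q_i)$.

Let $0<|y|<k/2$ and $g:=\gcd(y,Q)$. Then $u^{-1}y$ is uniformly distributed on a set of $\phi(Q/g)\ge\phi(Q)/k$ residues modulo $Q$. Hence it lies in $A$ with probability at most $\delta kQ/\phi(Q)$. Finally, $\sum_y\psi(y)\le k$.
\end{proof}

\section{The density of the complement}\label{sec:density}

In this section and the next we work in $\ZZ/Q\ZZ$ and put $\zeta:=e(1/Q)$. We evaluate $\psi$ on a residue at its representative of least absolute value. For $x\ne0$ let
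\[
	W(x):=\log|1-\zeta^x|+\psi(x).
\]
Equally spaced points on a circle maximize the product of their distances. The next lemma shows that the extra term $\psi$ does not change this for sparse sets. We follow the convexity argument of Fejes T\'oth~\cite{FejesToth}.

\begin{Lem}\label{lem:energy}
Let $Z\subseteq\ZZ/Q\ZZ$ have $h$ elements, where $1\le h\le Q/(2k)$. Then
\[
	\sum_{\substack{z,z'\in Z\\z\ne z'}}W(z-z')\le h\log h.
\]
If equality holds, then $Z$ is a coset of a subgroup.
\end{Lem}

\begin{proof}
We may assume $h\ge2$. The function $f(t):=\log(2\sin\pi t)$ is strictly concave on $(0,1)$. Let $\tilde f$ agree with $f$ on $[1/h,1-1/h]$, and continue it to $[0,1]$ by the tangents at the two end points. Then $\tilde f$ is concave and symmetric about $1/2$, so $\tilde f\ge\tilde f(0)$. We claim that
\begin{equation}\label{eq:major}
	W(x)\le\tilde f(x/Q)\quad(0<x<Q),\qquad\text{with strict inequality for }x<Q/h.
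\end{equation}
By symmetry let $x\le Q/2$. For $x\ge k/2$ we have $W(x)=f(x/Q)$, and the claim is clear. For $x<k/2$ put $\theta:=\pi/h$. Then
\[
	W(x)=\log\frac{2\sin(\pi x/Q)}{\sin(\pi x/k)}\le\log\frac{\pi k}Q\le\log\frac\theta2,
	\qquad
	\tilde f(0)=\log(2\sin\theta)-\theta\cot\theta.
\]
The function $\log(\sin\theta/\theta)-\theta\cot\theta$ tends to $-1$ as $\theta\to0$, and its derivative $\theta/\sin^2\theta-1/\theta$ is positive. Therefore $\tilde f(0)-W(x)\ge\log4-1>0$. This proves~\eqref{eq:major}.

Represent $Z$ by integers $z_1<\ldots<z_h<z_1+Q$ and put $z_{i+h}:=z_i+Q$. For $1\le j<h$ the $h$ numbers $(z_{i+j}-z_i)/Q$ have mean $j/h$. By~\eqref{eq:major} and Jensen's inequality,
\[
	\sum_{j=1}^{h-1}\sum_{i=1}^hW(z_{i+j}-z_i)\le h\sum_{j=1}^{h-1}\log\bigl(2\sin(\pi j/h)\bigr)=h\log h.
\]
In the case of equality no difference $z_{i+1}-z_i$ is smaller than $Q/h$. Then all of them equal $Q/h$.
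\end{proof}

\begin{proof}[Proof of the inequality in \autoref{thm:density}]
For $r=0$ the union bound gives $\delta\ge1-(k-1)/k=1/k$. Let $r\ge1$ and let $h$ be the number of elements of $A$ modulo $Q$. If $h>Q/(2k)$, then the inequality holds strictly. So assume $h\le Q/(2k)$.

We have $\prod_{x\in C_i}(X-\zeta^x)=X^{Q/d_i}-e(a_i/d_i)$. Hence $F(z)=\prod_{x\notin A}(\zeta^z-\zeta^x)^{m(x)}$. Since $\prod_{x\ne z}|\zeta^z-\zeta^x|=Q$, it follows that
\begin{equation}\label{eq:product}
	\prod_{z\in A}|F(z)|\prod_{\substack{z,z'\in A\\z\ne z'}}|\zeta^z-\zeta^{z'}|=Q^h|\gamma|,
	\qquad
	\gamma:=\prod_{z\in A}\prod_{x\notin A}(\zeta^z-\zeta^x)^{m(x)-1}.
\end{equation}
Here $\gamma$ is a nonzero algebraic integer, so one of its Galois conjugates has absolute value at least $1$. Dilating the classes by $u$ replaces $\gamma$ by its image under $\zeta\mapsto\zeta^u$, and it preserves $h$ and the moduli. We may therefore assume $|\gamma|\ge1$. Now~\eqref{eq:product}, \autoref{lem:size} and \autoref{lem:energy} yield
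\begin{equation}\label{eq:chain}
	h\log Q\le h\log(k2^r)+\sum_{\substack{z,z'\in A\\z\ne z'}}W(z-z')\le h\log(k2^r)+h\log h.
\end{equation}
Thus $\delta=h/Q\ge1/(k2^r)$.
\end{proof}

\section{The equality case and irredundant covers}\label{sec:equality}

\begin{proof}[Proof of the second assertion of \autoref{thm:density}]
A class modulo $k2^r$ has the stated density. Conversely, let $\delta=1/(k2^r)$. If $r=0$, then the union bound is exact. So the $C_i$ are $k-1$ distinct classes modulo $k$, and $A$ is the remaining one.

If $r\ge1$, then $h\le Q/(2k)$ and equality holds throughout~\eqref{eq:chain}. By \autoref{lem:energy} a dilate of $A$ is a coset of the subgroup of order $h$. Then so is $A$, and the index of this subgroup is $Q/h=k2^r$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:sharp}]
(i) The complement of the $n-1$ classes $C_j$ with $j\ne i$ is nonempty and lies in $C_i$. \autoref{thm:density} gives $1/d_i\ge1/(k2^{n-k})$. For the sharpness take the classes~\eqref{eq:example} with $n-k$ in place of $r$, together with $k2^{n-k}\ZZ$. These $n$ classes partition $\ZZ$.

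(ii) Let $b+q\ZZ$ with $q\ge k$ be the complement of $n'$ of the classes. Then $n'/k\ge1-1/q$, so $n'\ge k-1$. By \autoref{thm:density} we have $q\le k2^{n'-k+1}$. The preimage of any other $C_i$ under $y\mapsto b+qy$ is empty or a residue class, and these preimages do not cover $\ZZ$. By \autoref{lem:dim}, $A$ meets every interval of $q2^{n-n'}\le k2^r$ integers.
\end{proof}

\section{Almost exact covers}\label{sec:almost}

From now on let $n\ge k$. We first show that a long covered interval forces $\delta$ to be small. Here multilinear polynomials of low degree suffice.

\begin{Lem}\label{lem:cheb}
Let $t:=\lceil5\sqrt r\log n\rceil$. If the $C_i$ cover an interval $I$ of $N\ge n^{10}(n+1)^{2t}$ integers, then $\delta\le n^{-5}$.
\end{Lem}

\begin{proof}
Every $x\in I$ belongs to an interval of $k$ integers inside $I$, and each $C_i$ meets this interval at most once. The $k-1$ points other than $x$ use up at least $k-1$ classes. Hence $1\le m(x)\le r$ on $I$.

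With the Chebyshev polynomial $T_t$ put
\[
	R(X):=\frac{T_t\bigl(1+2(1-X)/r\bigr)}{T_t(1+2/r)}.
\]
Then $R(0)=1$ and all zeros of $R$ lie in $[1,r+1]$. Moreover $T_t(1+2/r)\ge\frac12(1+2/\sqrt r)^t\ge\frac12\exp(t/\sqrt r)$. Thus $R(m(x))^2\le4n^{-10}$ for $x\in I$.

Write $R=\prod_j(1-X/\xi_j)$ with $\xi_j\ge1$ and expand $R(m)^2$ into products of the indicator functions of the $C_i$. The absolute values of the coefficients add up to at most $(n+1)^{2t}$. Each product is zero or the indicator function of a residue class, so its means over $I$ and over $\ZZ$ differ by at most $1/N$. Since $R(m)^2$ is nonnegative and equals $1$ on $A$, we obtain
\[
	\delta\le4n^{-10}+(n+1)^{2t}/N\le n^{-5}.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:support}
Let $f\colon\ZZ\to\CC$ be a nonzero linear combination of indicator functions of residue classes with moduli at most $M$. Then the support of $f$ has density at least $1/M$.
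\end{Lem}

\begin{proof}
Let $Q$ be a common multiple of these moduli. Expand $f=\sum_\chi\hat f(\chi)\chi$ into characters of $\ZZ/Q\ZZ$. Among the characters that occur choose $\chi$ of maximal order $q=\prod p^{v_p}$. Then $q\le M$. Let $\varepsilon_p$ generate the Sylow $p$-subgroup of $\ZZ/Q\ZZ$ and put
\[
	Y:=\Bigl\{\sum_{p\mid q}y_p\varepsilon_p:0\le y_p<p^{v_p}\Bigr\}.
\]
Let $\chi'\ne\chi$ occur in $f$. Its order is either $q$ or not divisible by $q$. In both cases there is a prime $p\mid q$ such that $(\chi'\overline\chi)(\varepsilon_p)$ is a nontrivial $p^{v_p}$-th root of unity. Hence $\sum_{y\in Y}(\chi'\overline\chi)(y)=0$, and
\[
	\sum_{y\in Y}f(x+y)\overline{\chi(y)}=q\hat f(\chi)\chi(x)\ne0
\]
for all $x$. So $|Y|=q$ translates of the support cover $\ZZ/Q\ZZ$.
\end{proof}

Let $\cP$ be the set of prime divisors of $d_1\cdots d_n$. We embed $\ZZ$ densely in the product $\Omega:=\prod_{p\in\cP}\ZZ_p$ of the rings of $p$-adic integers, with its Haar probability measure. The $C_i$ and $A$ extend to open and closed subsets of $\Omega$, whose measures are their densities.

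Call $C_i$ \emph{small} if $d_i<2k$, and let $m_0(x)$ be the number of small classes containing $x$. Fix $p\in\cP$. For $b\in\ZZ_p$ let $m_0^b$ be the function of the remaining coordinates obtained from $m_0$ by setting the $p$-coordinate equal to $b$. A \emph{node of depth $j$} is a coset of $p^j\ZZ_p$, and its \emph{children} are the $p$ nodes of depth $j+1$ inside it. A node is \emph{constant} if $m_0^b$ is the same function for all $b$ in it. Every node of depth $j$ with $p^{j+1}\ge2k$ is constant.

\begin{Lem}\label{lem:regular}
Suppose that $\delta\le n^{-5}$ and that every $d_i$ has at most $w$ prime divisors. Then at most $2r$ classes are not small. Moreover, there are real numbers $s_p\ge0$ with $\sum_{p\in\cP}s_p\le28wr$ and a choice of \emph{regular} children of every node such that the following holds.
\begin{enumerate}
\item[(i)] At most $s_p$ children of a node in $\ZZ_p$ are not regular.
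\item[(ii)] The function $m_0^b$ is the same for all $b$ in the union of the regular children of a node.
\item[(iii)] All children of a constant node are regular.
\end{enumerate}
\end{Lem}

\begin{proof}
If $n_1$ classes are not small, then $1-\delta\le\EE m\le(n-n_1/2)/k$. Hence $n_1\le2r$, and the measures of these classes add up to at most $r/k$. Also
\[
	\EE\max(m-1,0)=\EE m-1+\delta\le r/k.
\]

Let $x,x'\in\Omega$ be uniformly distributed, equal outside the $p$-coordinate, and with independent $p$-coordinates. Let $\iota_p$ be the probability that $m_0(x)\ne m_0(x')$. If this event occurs, then after possibly interchanging $x$ and $x'$ one of the following holds:
\begin{itemize}
\item $x$ lies in a class which is not small and whose modulus is divisible by $p$;
\item $x'\in A$;
\item $m(x)\ge2$ and $x$ lies in a class whose modulus is divisible by $p$.
\end{itemize}
Indeed, if the first case fails for both points, then $m(x)\ne m(x')$, and we may assume $m(x)>m(x')$. In the third case a given $x$ accounts for at most $wm(x)\le2w(m(x)-1)$ primes. Since $|\cP|\le nw$, summing over $p$ gives
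\[
	\sum_{p\in\cP}\iota_p\le2\Bigl(\frac{wr}k+nw\delta+\frac{2wr}k\Bigr)\le\frac{7wr}k.
\]
Put $s_p:=4k\iota_p$.

Now fix $p$. Let $\dist(b,b')$ be the measure of the set where $m_0^b$ and $m_0^{b'}$ differ. Its mean over independent $b,b'$ is $\iota_p$. By the triangle inequality,
\begin{equation}\label{eq:perm}
	\EE_b\dist(b,\pi(b))\le2\iota_p
\end{equation}
for every measure-preserving bijection $\pi$ of $\ZZ_p$.

A \emph{jump} is a pair of constant children of one node which carry different functions. Suppose that $b$ and $b'$ lie in the two members of a jump of depth $j$. Only the classes with $p^j\mid d_i$ contribute to $m_0^b-m_0^{b'}$. So this function is a nonzero linear combination of indicator functions of classes with moduli below $2k/p^j$. \autoref{lem:support} gives $\dist(b,b')\ge p^j/(2k)$. Interchanging the two members by translations thus contributes at least $2p^{-j}\cdot p^j/(2k)=1/k$ to the left side of~\eqref{eq:perm}. Consequently there are at most $2k\iota_p$ pairwise disjoint jumps.

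Consider any node. Each of its nonconstant children contains a jump, formed by two children of a deepest nonconstant node inside it. Choose one such jump in every nonconstant child. Among the constant children choose a maximal family of disjoint jumps, and call the unpaired constant children regular. Then (ii) and (iii) hold. The chosen jumps are pairwise disjoint, and each accounts for at most two children that are not regular. This gives~(i).
\end{proof}

\section{Covered intervals}\label{sec:gap}

We need a form of Brun's pure sieve.

\begin{Lem}\label{lem:sieve}
Let $P\ge2$ and $s\ge1$. Consider at most $s$ classes of the form $bp^{j-1}+p^j\ZZ$, where $p$ is a prime, $p\nmid b$ and $j\ge1$. Suppose that at most $\ell$ of them have $p\le P$. Then their complement meets every interval of $M$ integers, for some $M$ with
\[
	\log M\le\ell\log2+O\bigl(P+(1+s/P)\log(s+P)\bigr).
\]
\end{Lem}

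\begin{proof}
Let $n_p$ be the number of classes belonging to $p$. We only consider primes with $n_p>0$. Let $e_p\ge0$ be maximal such that for each $j\le e_p$ all $p-1$ possible classes modulo $p^j$ occur. Then $n_p\ge(p-1)e_p$. As $(\log t)/(t-1)$ decreases for $t>1$, the number $Q_1:=\prod p^{e_p}$ satisfies
\[
	\log Q_1\le\ell\log2+s\,\frac{\log P}{P-1}.
\]
The integer $Q_1y$ avoids all classes belonging to $p$ as soon as $y$ avoids certain $\omega_p$ classes modulo $p$. These are the zero class and the classes that come from $j=e_p+1$. Thus $\omega_p\le p-1$ and $\omega_p\le2n_p$.

Let $Q_2$ be the product of those $p$ for which $p\le P$ or $\omega_p>p/2$. Chebyshev's estimate and $\sum\omega_p\le2s$ give $\log Q_2=O(P+(s/P)\log P)$. Choose $y_0$ avoiding the forbidden classes for all $p\mid Q_2$, and write $y=y_0+Q_2y'$. Then $y'$ has to avoid $\omega_p$ classes modulo each remaining prime $p$. For these primes
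\[
	\mu:=\sum_p\frac{\omega_p}p\le\frac{2s}P,\qquad\prod_p\Bigl(1-\frac{\omega_p}p\Bigr)\ge4^{-\mu}.
\]
Let $S_i\le\mu^i/i!$ be the $i$-th elementary symmetric function of the numbers $\omega_p/p$. Let $t$ be the least odd integer with $t\ge10\mu+1$. Then $S_{t+1}\le3^{-t-1}\le4^{-\mu}/2$. By the Bonferroni inequalities, the number of admissible $y'$ in an interval of $M'$ integers is at least
\[
	M'\sum_{i=0}^t(-1)^iS_i-(2s+1)^t\ge M'(4^{-\mu}-S_{t+1})-(2s+1)^t.
\]
This is positive for the least integer $M'>2\cdot4^\mu(2s+1)^t$. We take $M:=Q_1Q_2M'$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:gap}]
Suppose that $A\ne\varnothing$ and that the $C_i$ cover an interval of $N$ integers. We have to show that $\log N\le r\log2+O(\sqrt r\log^2n)$.

\emph{Step 1: Reductions.}
Fix $z\in A$. For each $i$ some maximal prime power dividing $d_i$ does not divide $a_i-z$. Multiply it by further maximal prime power divisors of $d_i$ until the product is at least $k$, and replace $d_i$ by this product. This enlarges $C_i$ and keeps $z$ uncovered. So we may assume that every $d_i$ has at most $w:=\lceil\log_2k\rceil$ prime divisors. If $N<n^{10}(n+1)^{2t}$ with $t$ as in \autoref{lem:cheb}, we are done. Hence we may assume $\delta\le n^{-5}$, and \autoref{lem:regular} applies.

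\emph{Step 2: Choice of an uncovered point.}
Put $P:=2\sqrt r$. For $p\in\cP$ and $b\in\ZZ_p$ let $f_p(b)$ be the least $j\ge0$ such that $b+p^{j+1}\ZZ_p$ is a regular child of $b+p^j\ZZ_p$. By \autoref{lem:regular}(iii) we have $p^{f_p(b)}<2k$. Choose $z\in A\subseteq\Omega$ such that $\sum_{p>P}f_p(z_p)$ is minimal. This sum is locally constant, so we may take $z\in\ZZ$. After a translation, $z=0$. Write $f_p:=f_p(0)$.

For every class $C_i$ which is not small, choose a prime power $p^j\mid d_i$ such that $p^{j-1}\mid a_i$ and $p^j\nmid a_i$. This is possible because $0\notin C_i$. Let $L$ be the set of those classes for which $p\le P$ and $p^j>n^6$, and put $\ell:=|L|$.

\emph{Step 3: The size of $\prod_{p>P}p^{f_p}$.}
The $n-\ell$ classes outside $L$ leave a set of density at most $\delta+n\cdot n^{-6}\le2n^{-5}$ uncovered. The least common multiple $Q$ of all $d_i$ has at most $nw$ prime divisors, so $Q/\phi(Q)\le nw+1\le2n^2$. \autoref{lem:norm} gives
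\begin{equation}\label{eq:budget}
	\sum_{C_i\notin L}\frac{\Lambda(q_i)}{\phi(q_i)}\le(r-\ell)\log2+\log k+2.
\end{equation}

Let $p>P$ and $0\le j<f_p$, and let $D$ be a regular child of $p^j\ZZ_p$. Then $0\notin D$, and $f_p(b)\le j<f_p$ for all $b\in D$. By the choice of $z$, every point with $p$-coordinate in $D$ and all other coordinates zero is covered.

Let $C_i$ contain such a point. Then the $p'$-part of $d_i$ divides $a_i$, whence $C_i\notin L$. The $p$-part of $a_i$ is $p^j$, and the $p$-part of $d_i$ is $p^{j+1+v}$ with $v\ge0$. Thus $q_i=p^{v+1}$ and
\[
	\frac{\Lambda(q_i)}{\phi(q_i)}=p^{-v}\,\frac{\log p}{p-1},
\]
while $C_i$ covers the proportion $p^{-v}$ of the points in question. So the classes arising from $D$ contribute at least $(\log p)/(p-1)$ to~\eqref{eq:budget}. Different triples $(p,j,D)$ give rise to different classes. For each $j<f_p$ there are at least $p-s_p$ choices of $D$. Hence the left side of~\eqref{eq:budget} is at least $\sum_{p>P}f_p(1-s_p/p)\log p$. Using $p^{f_p}<2k$ we conclude that
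\begin{equation}\label{eq:frozen}
	\sum_{p>P}f_p\log p\le(r-\ell)\log2+\log k+2+\frac{28wr}P\log(2k).
\end{equation}

\emph{Step 4: Sieving.}
Let $Q_0$ be the product of the numbers $p^{f_p}$ for $p\in\cP$ with $p>P$, and of the largest powers of $p$ not exceeding $n^6$ for $p\in\cP$ with $p\le P$. By~\eqref{eq:frozen},
\[
	\log Q_0\le(r-\ell)\log2+O(\sqrt r\log^2n).
\]
Consider an integer $x=Q_0y$ with the following two properties:
\begin{enumerate}
\item[(a)] for every $p\in\cP$ with $p>P$ it lies in a regular child of $p^{f_p}\ZZ_p$;
\item[(b)] for every $C_i$ which is not small it avoids the class $a_i+p^j\ZZ\supseteq C_i$, with $p^j$ as in Step~2.
\end{enumerate}
We pass from $0$ to $x$ by changing one coordinate at a time. For $p>P$ this does not change $m_0$, by (a) and \autoref{lem:regular}(ii). For $p\le P$ it does not change $m_0$, because the $p$-part of every small modulus divides $Q_0$. Therefore $m_0(x)=m_0(0)=0$, and (b) shows that $x\in A$.

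Conditions (a) and (b) require $y$ to avoid at most $s:=30wr$ classes of the form considered in \autoref{lem:sieve}. Condition (b) is void when $p^j\mid Q_0$, so at most $\ell$ of these classes belong to primes $p\le P$. \autoref{lem:sieve} provides $M$ with $\log M\le\ell\log2+O(\sqrt r\log^2n)$ such that $A$ meets every interval of $Q_0M$ integers. Hence
\[
	\log N<\log Q_0+\log M\le r\log2+O(\sqrt r\log^2n).
\]
The last assertion of the theorem follows from this and the bound $N(n,k)\ge k2^r$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BBMST}
P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, \emph{Covering intervals with arithmetic progressions}, Acta Math. Hungar. \textbf{161} (2020), 197--200.

\bibitem{CVE70}
R. B. Crittenden and C. L. Vanden Eynden, \emph{Any $n$ arithmetic progressions covering the first $2^n$ integers cover all integers}, Proc. Amer. Math. Soc. \textbf{24} (1970), 475--481.

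\bibitem{CVE72}
R. B. Crittenden and C. L. Vanden Eynden, \emph{The union of arithmetic progressions with differences not less than $k$}, Amer. Math. Monthly \textbf{79} (1972), 630.

\bibitem{FejesToth}
L. Fejes T\'oth, \emph{On the sum of distances determined by a pointset}, Acta Math. Acad. Sci. Hungar. \textbf{7} (1956), 397--401.

\bibitem{Guy}
R. K. Guy, \emph{Unsolved problems in number theory}, 3rd edition, Springer, New York, 2004.

\bibitem{Jamison}
R. E. Jamison, \emph{Covering finite fields with cosets of subspaces}, J. Combin. Theory Ser. A \textbf{22} (1977), 253--266.

\bibitem{LettlSun}
G. Lettl and Z.-W. Sun, \emph{On covers of abelian groups by cosets}, Acta Arith. \textbf{131} (2008), 341--350.

\bibitem{LinialNisan}
N. Linial and N. Nisan, \emph{Approximate inclusion-exclusion}, Combinatorica \textbf{10} (1990), 349--365.

\bibitem{NisanSzegedy}
N. Nisan and M. Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Comput. Complexity \textbf{4} (1994), 301--313.

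\bibitem{Sambale}
B. Sambale, \emph{On the complement of a union of cosets}, arXiv:2609.09052 (2026).

\bibitem{Simpson85}
R. J. Simpson, \emph{Regular coverings of the integers by arithmetic progressions}, Acta Arith. \textbf{45} (1985), 145--152.

\bibitem{Simpson97}
R. J. Simpson, \emph{On a conjecture of Crittenden and Vanden Eynden concerning coverings by arithmetic progressions}, J. Austral. Math. Soc. Ser. A \textbf{63} (1997), 396--420.

\bibitem{Sun}
Z.-W. Sun, \emph{Covering the integers by arithmetic sequences}, Acta Arith. \textbf{72} (1995), 109--129.

\end{thebibliography}

\end{document}
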